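\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks

\newcommand{\D}{\mathscr{D}}
\newcommand{\PD}{\Phi_{\mathscr{D}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Lp}{L^{p(\cdot)}}

\title{The maximal operator on~$L^{p(\cdot)}$ over spaces of homogeneous type:
a characterization for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
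\noindent
On an arbitrary space of homogeneous type, we characterize the exponents
$1\le p(\cdot)\le\infty$ for which the Hardy--Littlewood maximal operator~$M$ is bounded
on~$\Lp$. The criterion involves only characteristic functions. For $p_->1$, we deduce
that the strong type, the weak type, and Diening's averaging condition are equivalent,
with no upper bound on the exponent. We also replace the Nekvinda condition by an
explicit weaker integral condition which, together with the Muckenhoupt condition on
small balls, is necessary and sufficient when $p_->1$.

\medskip\noindent
\textbf{MSC~2020:} 42B25, 46E30, 30L99.
\end{abstract}

\section{Introduction}
Throughout, $(\Omega,d,\mu)$ is a space of homogeneous type,
$p(\cdot):\Omega\to[1,\infty]$ is a measurable exponent with essential bounds $p_-$
and~$p_+$, and
\[
Mf(x):=\sup_{B\ni x}\av{|f|}_B,
\qquad
\av{f}_B:=\frac1{\mu(B)}\int_B f\,d\mu,
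\]
is the Hardy--Littlewood maximal function over balls. Our aim is to decide when~$M$ is
bounded on the variable Lebesgue space~$\Lp=\Lp(\Omega,\mu)$.

In the range $1<p_-\le p_+<\infty$, several answers are known. Diening~\cite{D05} proved
that~$M$ is bounded on~$\Lp(\mathbb{R}^n)$ exactly when the averaging operators
\[
T_\mathcal{Q}f:=\sum_{Q\in\mathcal{Q}}\av{|f|}_Q\,\one_Q
\]
are uniformly bounded over families~$\mathcal{Q}$ of disjoint cubes. Shalukhina extended
this to spaces of homogeneous type; see~\cite{S2}. Further Euclidean criteria are due to
Lerner~\cite{L1,L2,L3} and to Gon\c{c}alves, Oikari, and Roberts~\cite{GOR}. All of them
assume $1<p_-\le p_+<\infty$.

For $p_+=\infty$, Adamadze, Diening, and Kopaliani~\cite{ADK} showed that the Muckenhoupt
and Nekvinda conditions, together with $p_->1$, are sufficient on~$\mathbb{R}^n$.
Shalukhina~\cite[Theorem~1.2]{S1} proved the same on unbounded spaces of homogeneous type
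with a Borel-semiregular measure, and showed that the Muckenhoupt condition is a criterion
on bounded ones. She also proved that boundedness with $p_-=1$ can occur precisely when
there are atoms~\cite[Theorem~1.1]{S1}. The Nekvinda condition is not necessary, so these
results leave the characterization open at both endpoints.

Our first theorem covers every exponent and every space. Define the \emph{halo function}
\[
\Phi(\lambda):=\sup_{0<\mu(E)<\infty}
\frac{\|\one_{\{M\one_E>\lambda\}}\|_{p(\cdot)}}{\|\one_E\|_{p(\cdot)}},
\qquad 0<\lambda<1.
\]
\begin{theorem}[All exponents]\label{th:A}
For any space of homogeneous type and any exponent $p(\cdot):\Omega\to[1,\infty]$, the
following are equivalent:
\begin{enumerate}
\item[\textnormal{(i)}] $M$ is bounded on~$\Lp$;
\item[\textnormal{(ii)}] $\lambda\,\Phi(\lambda)\to0$ as $\lambda\to0$;
\item[\textnormal{(iii)}] $\Phi(\lambda)\le C\lambda^{-\gamma}$ on $(0,1)$ for some $C>0$
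and $\gamma\in(0,1)$.
\end{enumerate}
\end{theorem}
This is an analogue of the Lorentz--Shimogaki theorem for rearrangement-invariant
spaces~\cite[Chapter~3]{BS}. It allows us to remove the hypothesis $p_+<\infty$ from
Diening's theorem and to weaken the averaging condition to a weak type inequality.
\begin{theorem}[Weak type and averaging operators]\label{th:B}
On any space of homogeneous type, let $1<p_-\le p_+\le\infty$. The following are
equivalent:
\begin{enumerate}
\item[\textnormal{(i)}] $M$ is bounded on~$\Lp$;
\item[\textnormal{(ii)}] $t\,\|\one_{\{Mf>t\}}\|_{p(\cdot)}\le C\,\|f\|_{p(\cdot)}$ for
some $C$ and all $t>0$ and $f\in\Lp$;
\item[\textnormal{(iii)}] the operators $T_\mathcal{Q}$ are uniformly bounded on~$\Lp$,
where $\mathcal{Q}$ runs over the disjoint subfamilies of each of the dyadic grids in
Theorem~\ref{th:HK}.
\end{enumerate}
On a non-atomic space, such as $\mathbb{R}^n$, the operator $M$ is bounded for an
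arbitrary exponent \emph{if and only if} $p_->1$ and~\textnormal{(iii)} holds.
\end{theorem}
To our knowledge, the implication (ii)$\implies$(i) is new even for bounded exponents
on~$\mathbb{R}^n$. The example $p(\cdot)\equiv1$ shows that it requires $p_->1$.

Next, we turn the Muckenhoupt--Nekvinda theorem into an equivalence. Nekvinda's
condition~\cite{N04} asks that
\begin{equation}\label{cond:Nek}
\int_\Omega c^{\,1/|1/p(x)-1/p_\infty|}\,d\mu(x)<\infty
\quad\text{for some }c\in(0,1),\ p_\infty\in[1,\infty].
\end{equation}
Instead of comparing $p(x)$ with one number~$p_\infty$, we compare it with the larger
values of the exponent on balls containing~$x$, and discount the values that are rarely
taken. Put
\[
\nu_B(x):=\frac{\mu(B\cap\{p\le p(x)\})}{\mu(B)},\qquad
\lambda_B(q):=\frac{\mu(B\cap\{p\ge q\})}{\mu(B)},\qquad
\psi(\nu):=\nu\log^2\frac{e^2}{\nu},
\]
with $\psi(0):=0$. For $c>0$ and $1/p_-<\gamma<1$, define
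\begin{equation}\label{def:N}
N_{c,\gamma}(x):=\sup_{B\ni x}\ \sup_{p(x)<q<\infty}
\Big[c\,\psi(\nu_B(x))^{1/q}\,\lambda_B(q)^{\gamma-1/q}\Big]^{\frac1{1/p(x)-1/q}},
\end{equation}
with $N_{c,\gamma}(x):=0$ if $p(x)=\infty$.
\begin{theorem}[Sharp Muckenhoupt--Nekvinda criterion]\label{th:C}
On any space of homogeneous type, let $1<p_-\le p_+\le\infty$. Then~$M$ is bounded
on~$\Lp$ \emph{if and only if} both of the following hold:
\begin{enumerate}
\item[\textnormal{(i)}] \emph{(Muckenhoupt on small balls)}
$\displaystyle\sup_{\mu(B)\le1}\tfrac1{\mu(B)}
\|\one_B\|_{p(\cdot)}\|\one_B\|_{p'(\cdot)}<\infty$;
\item[\textnormal{(ii)}] \emph{(relative Nekvinda)} $N_{c,\gamma}$ has an integrable
majorant for some $c>0$ and $\gamma\in(1/p_-,1)$.
\end{enumerate}
\end{theorem}
Condition~(ii) follows from~\eqref{cond:Nek} and is automatic on bounded spaces
(Lemma~\ref{le:Nek}). Hence Theorem~\ref{th:C} contains~\cite[Theorem~1.2]{S1}, now
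without Borel semiregularity. It also covers unbounded exponents that
violate~\eqref{cond:Nek}, such as $p(x)=2\sqrt{\log(e+|x|)}$ on~$\mathbb{R}^n$.

As in the work of Diening~\cite{D05}, Lerner~\cite{L0}, and Shalukhina~\cite{S2}, we
estimate the modular of each level set of a maximal function up to an error, and use a
reverse H\"older inequality to sum the errors. In those arguments, the error at a small
height~$t$ is of order~$t^\delta$, where $\delta>0$ degenerates as $p_+\to\infty$. Our
main new step is to cut the exponent at a threshold of order $\log\log(1/t)$, which
depends on the height. Below the threshold, we retain a reverse H\"older exponent
$1+c\,(\log(1/t))^{-1/2}$. Above it, dividing~$t$ by a constant already gains a power
of~$\log(1/t)$. The resulting error, of order $(\log(1/t))^{-2}$, is summable over dyadic
heights.

Sections~\ref{sec:exp} and~\ref{sec:dyadic} contain the preliminaries.
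Section~\ref{sec:halo} derives power bounds for the halo function.
Section~\ref{sec:RH} proves the reverse H\"older inequality, and Section~\ref{sec:MD}
applies it to dyadic maximal operators. Theorems~\ref{th:A} and~\ref{th:B} are proved in
Section~\ref{sec:main}, and Theorem~\ref{th:C} in Section~\ref{sec:explicit}.
Section~\ref{sec:example} gives the examples.

\section{Variable Exponents and the Relative Nekvinda Condition}\label{sec:exp}
We abbreviate
\[
\varrho(f):=\int_\Omega|f|^p\,d\mu,
\qquad
\|f\|=\|f\|_{p(\cdot)}:=\inf\{t>0:\varrho(f/t)\le1\},
\]
where $t^\infty=0$ for $t\le1$ and $t^\infty=\infty$ for $t>1$. For a scalar~$t$, the
symbol $t^p$ denotes the function $x\mapsto t^{p(x)}$. The conjugate exponent is given by
$1/p+1/p'=1$. After a change on a null set, $p\ge p_-$ everywhere. We use the following
standard facts without further comment; see~\cite[Chapters~2 and~3]{DHHR}.
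\begin{lemma}[Basic properties]
\leavevmode
\begin{enumerate}
\item[\textnormal{(a)}] $\|f\|\le1$ if and only if $\varrho(f)\le1$. Moreover,
$\varrho(f)\ge1$ implies $\|f\|\ge1$.
\item[\textnormal{(b)}] $\varrho(cf)\le c\,\varrho(f)$ for $0<c\le1$. If
$\varrho(f)\le A$ with $A\ge1$, then $\|f\|\le A^{1/p_-}\le A$.
\item[\textnormal{(c)}] $\int_\Omega|fg|\,d\mu\le2\,\|f\|_{p(\cdot)}\|g\|_{p'(\cdot)}$.
\item[\textnormal{(d)}] If $0\le f_k\nearrow f$, then $\|f_k\|\to\|f\|$. In particular,
the norm is countably subadditive.
\item[\textnormal{(e)}] If $0<\mu(E)\le1$ and $a\le p\le b$ on~$E$, then
$\mu(E)^{1/a}\le\|\one_E\|\le\mu(E)^{1/b}$.
\end{enumerate}
\end{lemma}
On $(0,1]$, the function $\psi$ increases and $\psi(\nu)/\nu$ decreases. Elementary
calculus gives
\begin{equation}\label{eq:psi}
\psi(\nu)\le\min\{4,6\sqrt\nu\},\qquad
\int_0^1\frac{d\nu}{\psi(\nu)}=\frac12,\qquad
\psi(\nu)\le72\,\kappa^{-2}\nu^{1-\kappa/3}\quad(0<\kappa\le1),
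\end{equation}
where the last bound comes from $\log z\le(6/\kappa)z^{\kappa/6}$. The quantity under the
suprema in~\eqref{def:N} can also be written as
\begin{equation}\label{eq:N-alt}
\big[c^q\,\psi(\nu_B(x))\,\lambda_B(q)^{\gamma q-1}\big]^{\frac{p(x)}{q-p(x)}}.
\end{equation}
\begin{lemma}[Comparison with the Nekvinda condition]\label{le:Nek}
Let $p_->1$. If $\mu(\Omega)<\infty$ or if~\eqref{cond:Nek} holds, then
condition~\textnormal{(ii)} of Theorem~\ref{th:C} holds.
\end{lemma}
\begin{proof}
We may assume $p_-<\infty$. Fix any $\gamma\in(1/p_-,1)$. Since $N_{1/4,\gamma}\le1$, the
first case is clear. In the second, let $g$ be the integrand in~\eqref{cond:Nek} and put
$r:=\gamma p_->1$. Take $B\ni x$ and $q>p(x)$, and write $a=1/p(x)$, $b=1/q$. Since
$(\gamma-b)/(a-b)\ge\gamma/a\ge r$, the corresponding term in $N_{c^2/4,\gamma}(x)$ is at
most $c^{2/(a-b)}\lambda_B(q)^r$. If $1/p_\infty\le(a+b)/2$, then
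$g(x)\ge c^{2/(a-b)}$. Otherwise, $g\ge c^{2/(a-b)}$ on $\{p\ge q\}$. Hence
\[
N_{c^2/4,\gamma}\le g+\big(M(g^{1/r})\big)^r,
\]
and the right-hand side is integrable because $M$ is bounded on~$L^r$.
\end{proof}

\section{Dyadic Grids and Dyadic Halos}\label{sec:dyadic}
A space of homogeneous type consists of a quasi-metric space~$(\Omega,d)$ and a complete
measure~$\mu$, defined at least on the Borel sets, such that
$0<\mu(B(x,2r))\le C_\mu\,\mu(B(x,r))<\infty$ for all balls. As usual, we take the balls
to be open, which is achieved by passing to an equivalent quasi-metric~\cite{MS}. The
space is bounded if and only if $\mu(\Omega)<\infty$. An \emph{atom} is a point of
positive measure. The measure is \emph{Borel-semiregular} if every set of finite measure
agrees with a Borel set up to a null set.

We use the construction of Hyt\"onen and Kairema~\cite[Theorems~2.2 and~4.1]{HK}; see
also~\cite[Theorem~2.4]{S2}.
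\begin{theorem}[Adjacent grids]\label{th:HK}
There are constants $D\ge2$, $C_0\ge1$, $\delta\in(0,1)$, $J\in\mathbb{N}$ and families
$\D^1,\dots,\D^J$ of sets, called cubes, such that each grid $\D=\D^i$ is a union of
generations $\D_k$, $k\in\mathbb{Z}$, and:
\begin{enumerate}
\item[\textnormal{(a)}] $\D_k$ is a countable Borel partition of~$\Omega$, and $\D_{k+1}$
refines~$\D_k$;
\item[\textnormal{(b)}] $\mu(Q)\le D\,\mu(Q')$ whenever $Q\in\D_k$ contains
$Q'\in\D_{k+1}$;
\item[\textnormal{(c)}] each $Q\in\D_k$ lies between two concentric balls with radii
comparable to~$\delta^k$;
\item[\textnormal{(d)}] each cube $Q$ lies in a ball of measure at most $C_0\,\mu(Q)$, and
each ball~$B$ lies in a cube, from one of the grids, of measure at most $C_0\,\mu(B)$.
\end{enumerate}
\end{theorem}
Fix one of the grids~$\D$, and let $Q_k(x)$ be the cube of~$\D_k$ containing~$x$. By~(c),
these cubes shrink to~$\{x\}$ as $k\to+\infty$. As $k\to-\infty$, they eventually
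equal~$\Omega$ or their measures tend to infinity. In particular, $\D$ generates the Borel
$\sigma$-algebra. If $\mathbb{E}$ denotes the conditional expectation with respect to that
$\sigma$-algebra, the martingale convergence theorem gives
\begin{equation}\label{eq:diff}
\lim_{k\to+\infty}\av{f}_{Q_k(x)}=\mathbb{E}f(x)
\quad\text{almost everywhere},\qquad f\in L^1_{\mathrm{loc}}.
\end{equation}
For a Borel-semiregular measure, $\mathbb{E}f=f$.

Let $M^\D$ be the maximal operator over the cubes of~$\D$. For $r\ge1$, put
$M_rf:=(M|f|^r)^{1/r}$, and define $M^\D_r$ likewise. We call $\mu(E\cap Q)/\mu(Q)$ the
\emph{density} of~$E$ in~$Q$, and set
\[
H_\lambda E:=\{M^\D\one_E>\lambda\},
\qquad
\PD(\lambda):=\sup_{0<\mu(E)<\infty}\frac{\|\one_{H_\lambda E}\|}{\|\one_E\|},
\qquad0<\lambda<1.
\]
If $\mu(E)<\infty$, then $H_\lambda E$ is the disjoint union of the maximal cubes in which
$E$ has density greater than~$\lambda$, and so it has finite measure. The function $\PD$
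is nonincreasing and at least~$1$. Property~(d) gives
\begin{equation}\label{eq:transfer}
\begin{gathered}
M^\D f\le C_0\,Mf,\qquad Mf\le C_0\max_iM^{\D^i}f,\\
\PD(\lambda)\le\Phi(\lambda/C_0),\qquad
\Phi(\lambda)\le\sum_{i=1}^J\Phi_{\D^i}(\lambda/C_0).
\end{gathered}
\end{equation}

Finally, let $N^\D_{c,\gamma}$ be defined by~\eqref{def:N} with cubes of~$\D$ in place of
balls. If a set is enlarged by a factor at most~$C_0$ in measure, the bracket
in~\eqref{def:N} decreases by a factor at most $C_0^\gamma\le C_0$. Therefore
\begin{equation}\label{eq:transfer-N}
N^\D_{c/C_0,\gamma}\le N_{c,\gamma},
\qquad
N_{c/C_0,\gamma}\le\max_iN^{\D^i}_{c,\gamma}.
\end{equation}

\section{Self-Improvement of the Halo Function}\label{sec:halo}
\emph{In Sections~\ref{sec:halo}--\ref{sec:MD}, the measure is Borel-semiregular and the
grid~$\D$ is fixed.} The first assumption is removed in Section~\ref{sec:main}.

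We start from a form of Stein's reverse weak type inequality~\cite{St}: for every
cube~$Q$, measurable set~$E$, and $y\in(0,1)$,
\begin{equation}\label{eq:reverse}
\mu(Q\cap H_yE)\ge\min\Big\{\mu(Q),\frac{\mu(Q\cap E)}{Dy}\Big\}.
\end{equation}
Indeed, if the density of~$E$ in~$Q$ exceeds~$y$, then $Q\subseteq H_yE$. Otherwise, the
maximal subcubes of~$Q$ in which it exceeds~$y$ cover almost all of $Q\cap E$
by~\eqref{eq:diff}, and in each of them it is at most~$Dy$.

The next lemma uses two known devices. For the iteration of halos and the resulting
submultiplicativity, compare~\cite{HS,LP}. Improving a weak type inequality by testing it
on a function with prescribed level sets appears, for weighted Lorentz spaces,
in~\cite[Section~5]{AACS}.
\begin{lemma}[Power bound]\label{le:power}
Each of the following implies that $\PD(\lambda)\le C_1\lambda^{-\gamma}$ on~$(0,1)$ for
some $C_1\ge1$ and $\gamma\in(0,1)$:
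\begin{enumerate}
\item[\textnormal{(a)}] $\lambda\,\PD(\lambda)\to0$ as $\lambda\to0$;
\item[\textnormal{(b)}] $M^\D$ is bounded on~$\Lp$;
\item[\textnormal{(c)}] $p_->1$ and $t\,\|\one_{\{M^\D f>t\}}\|\le W\|f\|$ for some $W$
and all $t>0$ and $f\in\Lp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume~(a). By~\eqref{eq:reverse}, for $\lambda_1,\lambda_2\in(0,1)$,
\[
H_{\lambda_1\lambda_2/D}E\subseteq H_{\lambda_2/D}(H_{\lambda_1/D}E).
\]
Hence $\Psi(\lambda):=\PD(\lambda/D)$ is submultiplicative. Choose
$\lambda_0\in(0,\frac12)$ with $\Psi(\lambda_0)\le1/(2\lambda_0)=:\lambda_0^{-\gamma}$.
Then $0<\gamma<1$, and for $\lambda_0^n\le\lambda<\lambda_0^{n-1}$ we obtain
$\PD(\lambda)\le\Psi(\lambda_0)^n\le\lambda_0^{-\gamma}\lambda^{-\gamma}$.

It remains to deduce~(a) from~(b) or~(c). In both cases the weak type inequality holds
with some constant~$W$. Let $0<\mu(E)<\infty$ and $g:=\one_{H_\lambda E}\,M^\D\one_E$. If
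$E$ has density greater than~$\lambda$ in~$Q$, then~\eqref{eq:reverse} yields
\[
\av{g}_Q=\int_0^1\frac{\mu(Q\cap H_yE)}{\mu(Q)}\,dy
>\int_\lambda^1\frac{\lambda}{Dy}\,dy=\frac\lambda D\log\frac1\lambda.
\]
Consequently,
\begin{equation}\label{eq:LlogL}
\lambda\log(1/\lambda)\,\|\one_{H_\lambda E}\|\le DW\|g\|.
\end{equation}
Under~(b), $\|g\|\le C\|\one_E\|$, and~(a) follows. Under~(c), put
$n:=\lceil\log_2(1/\lambda)\rceil$. Then $g$ is dominated by the maximum of the functions
$2^{1-j}\one_{H_{2^{-j}}E}$, $1\le j\le n$, each of which has norm at most $2W\|\one_E\|$.
The maximum of $n$ functions in the unit ball has modular at most~$n$, so
$\|g\|\le2Wn^{1/p_-}\|\one_E\|$. Since $p_->1$, inequality~\eqref{eq:LlogL} again
gives~(a).
\end{proof}
A power bound keeps the exponent away from~$1$ off the atoms. This is a quantitative
counterpart of~\cite[Theorem~4.1]{S1}.
\begin{lemma}[Lower endpoint]\label{le:lower}
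If $\Phi(\lambda)\le C\lambda^{-\gamma}$ on $(0,1)$ with $\gamma\in(0,1)$, then
$p(x)\ge1/\gamma$ for almost every~$x$ that is not an atom.
\end{lemma}
\begin{proof}
Suppose that for some $a<1/\gamma$, the set~$S$ of non-atoms at which $p<a$ has positive
measure. For almost every $x\in S$, the sets $E_k:=S\cap Q_k(x)$, $k\ge0$, have positive
measures tending to zero. For a ball $B\supseteq Q_0(x)$ and large~$k$,
\[
\|\one_B\|\le\Phi\Big(\frac{\mu(E_k)}{2\mu(B)}\Big)\|\one_{E_k}\|
\le C\,(2\mu(B))^\gamma\,\mu(E_k)^{1/a-\gamma}\to0,
\]
which is impossible.
\end{proof}

\section{A Reverse H\"older Inequality with Summable Error}\label{sec:RH}
Since $(t^p)^s=(t^s)^p$, information at one height~$t$ can be tested at another
height~$t^s$. The following lemma does so at a height where the total mass equals one.
\begin{lemma}[Change of height]\label{le:height}
Let $t,A,s>0$ and $\lambda\in(0,1)$, and let $\mathcal{Q}$ be a finite family of disjoint
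cubes. Suppose that for each $Q\in\mathcal{Q}$ we are given $b_Q\in(0,\infty)$ and
$E_Q\subseteq Q$ with $\mu(E_Q)\ge\lambda\,\mu(Q)$, such that
\[
\int_{E_Q}t^p\,d\mu\le b_Q\,\mu(Q),\qquad
\av{(t/A)^{sp}}_Q\ge b_Q^s,\qquad
\sum_{Q\in\mathcal{Q}}b_Q^s\,\mu(Q)=1.
\]
Then $A\le2\max\{1,\lambda^{1/s-1}\}\,\PD(\lambda/2)^{1/s}$.
\end{lemma}
\begin{proof}
Let $d_Q:=\mu(E_Q)/\mu(Q)\in[\lambda,1]$, $F_Q:=E_Q\cap\{t^p\le2b_Q/d_Q\}$, and
$F:=\bigcup_QF_Q$. Chebyshev's inequality gives $\mu(F_Q)>\mu(E_Q)/2$, so
$G:=\bigcup_QQ\subseteq H_{\lambda/2}F$. We have
\[
\varrho(t^s\one_F)\le\sum_Q2^sd_Q^{1-s}b_Q^s\,\mu(Q)\le2^s\max\{1,\lambda^{1-s}\},
\qquad
\varrho\big((t/A)^s\one_G\big)\ge1.
\]
Therefore
$A^s\le\|t^s\one_G\|\le\PD(\lambda/2)\,\|t^s\one_F\|
\le2^s\max\{1,\lambda^{1-s}\}\,\PD(\lambda/2)$.
\end{proof}
For the rest of this section, assume $\PD(\frac14)<\infty$, and fix
\begin{equation}\label{def:K}
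K>4\,\PD(\tfrac14),\qquad\Gamma_0:=8DK.
\end{equation}
We apply the stopping-time argument of Coifman and Fefferman~\cite{CF} to the
weight~$\tau^p$, allowing for exceptional cubes and keeping track of the size of the
exponent.
\begin{lemma}[Tail estimate]\label{le:tail}
For each $\tau\in(0,1)$, there is a measure $\sigma_\tau$ with $\sigma_\tau(\Omega)\le1$
and the following property. Let $Q\in\D$ and $1\le P<\infty$, and put
\[
\Gamma:=8DK^P,\qquad\kappa:=\Gamma^{-2},\qquad
F(y):=\int_{Q\cap\{\tau^p>y\}}\tau^p\,d\mu.
\]
Then, whenever $y\ge z\ge\max\{\av{\tau^p}_Q,\tau^P\}$,
\[
F(y)\le2\,(z/y)^\kappa F(z)+\Gamma\,\sigma_\tau(Q).
\]
\end{lemma}
\begin{proof}
Write $w:=\tau^p$ and $b_R:=\av{(\tau/K)^p}_R<1$ for $R\in\D$. Call $R$
\emph{exceptional} if $b_R>0$ and $w\le b_R$ on at least half of~$R$. For every finite
disjoint family of exceptional cubes, $\sum_Rb_R\,\mu(R)\le1$. Otherwise, we would have
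$\sum_Rb_R^s\,\mu(R)=1$ for some $s>1$, and Jensen's inequality together with
Lemma~\ref{le:height}, for $t=\tau$, $A=K$, $\lambda=\frac12$, would
contradict~\eqref{def:K}. Thus, if $Z$ is the union of all exceptional cubes, the measure
\[
\sigma_\tau(S):=\int_{S\cap Z}(\tau/K)^p\,d\mu
\]
has total mass at most~$1$.

Let $u:=2K^Pz$, so that $4Du=\Gamma z$. The maximal cubes $R\subseteq Q$ with
$\av{w}_R>u$ are proper subcubes. They satisfy $\av{w}_R\le Du$ and cover almost all of
$Q\cap\{w>u\}$. Since $w\le\tau^P\le u/2$ on $\{p>P\}$,
\[
u\,\mu(R)<\int_Rw\,d\mu\le2\int_{R\cap\{p\le P\}}w\,d\mu\le2K^Pb_R\,\mu(R).
\]
In particular, $b_R>z$. If $R$ is exceptional, this also gives
$\int_Rw\,d\mu\le\Gamma\sigma_\tau(R)$. If it is not, then $w>z$ on more than half of~$R$,
whereas $w>4Du$ on at most a quarter of~$R$. In that case
\[
\int_Rw\,d\mu\le\frac{\Gamma z\,\mu(R)}4\le\Gamma\int_{R\cap\{z<w\le\Gamma z\}}w\,d\mu.
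\]
Summing over~$R$ yields
$F(\Gamma z)\le\Gamma\,(F(z)-F(\Gamma z))+\Gamma\sigma_\tau(Q)$, that is,
\[
F(\Gamma z)-\Gamma\sigma_\tau(Q)
\le(1+1/\Gamma)^{-1}\big(F(z)-\Gamma\sigma_\tau(Q)\big).
\]
The same holds with $\Gamma^jz$ in place of~$z$. Hence, for
$\Gamma^nz\le y<\Gamma^{n+1}z$,
\[
F(y)\le2\,(1+1/\Gamma)^{-n-1}F(z)+\Gamma\sigma_\tau(Q).
\]
It remains to note that $\log(1+1/\Gamma)\ge1/(2\Gamma)\ge\kappa\log\Gamma$.
\end{proof}
We now let the threshold~$P$ depend on the height.
\begin{proposition}[Reverse H\"older inequality]\label{prop:RH}
There are $\varepsilon_0\in(0,\frac12)$ and $C_2>0$, depending only on $D$ and~$K$, with
the following property. Let $v\in(0,1)$ and $\ell:=\log(e/v)$. There is a
measure~$\sigma$ with $\sigma(\Omega)\le1$ such that, for all $Q\in\D$ and
$1-\varepsilon_0/\sqrt\ell\le\theta\le1$,
\[
\int_Q(v/K^8)^p\,d\mu\le\frac12\,\av{v^{\theta p}}_Q^{1/\theta}\,\mu(Q)
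+\frac{C_2}{\ell^2}\bigg(\int_Qv^p\,d\mu+\sigma(Q)\bigg).
\]
\end{proposition}
\begin{proof}
Define $P\ge1$ by $K^{P-1}=\ell^{1/4}$. In the notation of Lemma~\ref{le:tail},
$\Gamma=\Gamma_0\ell^{1/4}$. Set
\[
\eta:=\kappa/2,\qquad\tau:=v^{1/(1+\eta)},\qquad w:=\tau^p,\qquad
\sigma:=\sigma_\tau,\qquad z:=\max\{\av{w}_Q,\tau^P\}.
\]
Then $v^p=w^{1+\eta}$ and $w\le\tau$. For $z\le y\le\tau$, the layer-cake formula and
Lemma~\ref{le:tail} give
\begin{equation}\label{eq:layer}
\int_{Q\cap\{w>y\}}v^p\,d\mu
=y^\eta F(y)+\eta\int_y^\tau u^{\eta-1}F(u)\,du
\le4\,(z^2/y)^\eta F(z)+\Gamma\tau^\eta\sigma(Q).
\end{equation}
The final bound also holds for $y>\tau$, when the left-hand side vanishes.

If $z=\av{w}_Q$, take $y=z$ and add the integral over $\{w\le z\}$ to get
\[
\int_Qv^p\,d\mu\le5\,\av{w}_Q^{1+\eta}\mu(Q)+\Gamma\tau^\eta\sigma(Q).
\]
If $z=\tau^P$, take $y=\tau^{P-1}$. Since $z^\eta F(z)\le\int_Qv^p\,d\mu$,
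estimate~\eqref{eq:layer} becomes
\[
\int_{Q\cap\{p<P-1\}}v^p\,d\mu\le4\tau^\eta\int_Qv^p\,d\mu+\Gamma\tau^\eta\sigma(Q),
\]
while on $\{p\ge P-1\}$ we have $(v/K^8)^p\le\ell^{-2}v^p$. As $K^8\ge10$, both cases
imply
\[
\int_Q(v/K^8)^p\,d\mu\le\frac12\,\av{w}_Q^{1+\eta}\mu(Q)
+(4\tau^\eta+\ell^{-2})\int_Qv^p\,d\mu+\Gamma\tau^\eta\sigma(Q).
\]
Put $\varepsilon_0:=1/(4\Gamma_0^2)$. Then
$\eta/(1+\eta)\ge\eta/2=\varepsilon_0/\sqrt\ell$. Hence $\theta\ge1/(1+\eta)$, and
$\av{w}_Q^{1+\eta}\le\av{v^{\theta p}}_Q^{1/\theta}$ by Jensen's inequality. Finally,
\[
4\tau^\eta\le\Gamma\tau^\eta\le\Gamma_0\,\ell^{1/4}e^{1-\varepsilon_0\sqrt\ell}
\le C\ell^{-2}.\qedhere
\]
\end{proof}

\section{Boundedness of Dyadic Maximal Operators}\label{sec:MD}
The following theorem passes from characteristic functions to arbitrary functions, with
no restriction on $p_-$ or~$p_+$.
\begin{theorem}[From halos to the strong type]\label{th:dyadic}
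Suppose that $\PD(\lambda)\le C_1\lambda^{-\gamma}$ on $(0,1)$, where $C_1\ge1$ and
$\gamma\in(0,1)$. Then, for $1\le r<1/\gamma$,
\[
\|M_r^\D f\|\le C\,\|f\|,
\]
where $C$ depends only on $C_1$, $\gamma$, $r$, and~$D$.
\end{theorem}
\begin{proof}
Take $K:=20C_1$ in~\eqref{def:K}. Fix $\beta\in(\gamma,1/r)$ and
$\varepsilon\in(0,\varepsilon_0]$ with $\varepsilon+\gamma/(1-\varepsilon)\le\beta$. Given
$\lambda\in(0,1)$, set $A:=12C_1^2\lambda^{-\beta}$. Then
\begin{equation}\label{eq:A}
A>2\max\{1,\lambda^{1/s-1}\}\,\PD(\lambda/2)^{1/s}
\quad\text{whenever }|s-1|\le\varepsilon.
\end{equation}
The constants $C$ below do not depend on~$\lambda$.

Let $t>0$ and $\mu(E)<\infty$ satisfy $\varrho(t\one_E)\le1$. With $v:=t/A$ and
$\ell:=1+|\log v|$, we claim that
\begin{equation}\label{eq:level}
\varrho\big(K^{-8}v\,\one_{H_\lambda E}\big)\le\varrho(t\one_E)+C\ell^{-2}.
\end{equation}
Since $A\ge\PD(\lambda)$, we have $\varrho(v\one_{H_\lambda E})\le1$. Decompose
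$H_\lambda E$ into the maximal cubes~$Q$ in which $E$ has density greater than~$\lambda$,
and put $b_Q:=\av{(v/K^8)^p}_Q$. The left-hand side of~\eqref{eq:level} equals
$\sum_Qb_Q\,\mu(Q)\le K^{-8}<1$. Call $Q$ \emph{bad} if
\[
b_Q\,\mu(Q)>\int_{E\cap Q}t^p\,d\mu.
\]
The other cubes contribute at most $\varrho(t\one_E)$.

Suppose that $I\subseteq[1-\varepsilon,1+\varepsilon]$ is an interval containing~$1$, and
that $\mathcal{B}$ is a family of bad cubes with $\av{v^{sp}}_Q\ge b_Q^s$ for all
$Q\in\mathcal{B}$ and $s\in I$. Then
\begin{equation}\label{eq:cont}
\sum_{Q\in\mathcal{B}}b_Q^s\,\mu(Q)\le1\quad\text{for all }s\in I.
\end{equation}
Indeed, the sum over a finite subfamily is continuous in~$s$ and less than~$1$ at $s=1$.
By Lemma~\ref{le:height} with $E_Q=E\cap Q$ and by~\eqref{eq:A}, it never equals~$1$
on~$I$.

\paragraph*{Case 1: $v\ge1$.} For $v\le K^8$, the claim is trivial. For $v>K^8$, we have
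$b_Q\ge v/K^8$. By Jensen's inequality, \eqref{eq:cont} applies to all bad cubes with
$I=[1,1+\varepsilon]$. Their contribution is therefore at most
$(K^8/v)^\varepsilon\le C\ell^{-2}$.

\paragraph*{Case 2: $v<1$.} Let $\theta:=1-\varepsilon/\sqrt\ell$. If
$b_Q>\av{v^{\theta p}}_Q^{1/\theta}$, then Proposition~\ref{prop:RH} gives
\[
b_Q\,\mu(Q)\le\frac{2C_2}{\ell^2}\bigg(\int_Qv^p\,d\mu+\sigma(Q)\bigg).
\]
Such cubes contribute at most $4C_2\ell^{-2}$. By Jensen's inequality,
\eqref{eq:cont} applies to the remaining bad cubes with $I=[\theta,1]$. Since $b_Q\le v$,
they contribute at most $v^{1-\theta}\le e^{1-\varepsilon\sqrt\ell}\le C\ell^{-2}$. This
proves~\eqref{eq:level}.

\medskip
By monotone convergence, it suffices to prove the theorem for $f\ge0$ supported in a set
of finite measure, with $\|f\|\le1$. Let $E_k:=\{f>2^k\}$ and
\[
m_\lambda f:=\sup_{k\in\mathbb{Z}}2^k\,\one_{H_\lambda E_k},
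\]
which is a discretized form of the local maximal function used in~\cite{LP}. Summing
\eqref{eq:level} over $t=2^k$, $E=E_k$ gives
\[
\varrho\Big(\frac{m_\lambda f}{K^8A}\Big)
\le\sum_k\varrho(2^k\one_{E_k})+\sum_k\frac{C}{(1+|\log(2^k/A)|)^2}
\le2\varrho(f)+C.
\]
Thus $\|m_\lambda f\|\le C\lambda^{-\beta}$. For a cube $Q\ni x$, the normalized
decreasing rearrangement
\[
f_Q^*(\lambda):=\sup\{t>0:\mu(Q\cap\{f>t\})>\lambda\,\mu(Q)\},\qquad\sup\emptyset:=0,
\]
satisfies $f_Q^*(\lambda)\le2m_\lambda f(x)$ and
$\av{f^r}_Q=\int_0^1f_Q^*(\lambda)^r\,d\lambda$. Hence
\[
M_r^\D f\le2\sum_{j=1}^\infty2^{-j/r}\,m_{2^{-j}}f,
\]
and so $\|M_r^\D f\|\le C\sum_j2^{j(\beta-1/r)}$. The series converges because
$\beta<1/r$.
\end{proof}

\section{The Main Theorems for Arbitrary Exponents}\label{sec:main}
We no longer assume that $\mu$ is Borel-semiregular. The next lemma shows why this
hypothesis can be dropped.
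\begin{lemma}[Automatic regularity]\label{le:Borel}
If $\Phi$ is finite on $(0,1)$, then $p(\cdot)$ agrees almost everywhere with a Borel
function.
\end{lemma}
\begin{proof}
For rationals $1<a<b$, let $g_a:=\mathbb{E}\one_{\{p<a\}}$ and
$h_b:=\mathbb{E}\one_{\{p>b\}}$. At an atom, $g_ah_b=0$. Let $x$ be a non-atom at
which~\eqref{eq:diff} holds for both characteristic functions, and suppose that
$\min\{g_a(x),h_b(x)\}>\lambda>0$. For $Q=Q_k(x)$ with $k$ large,
\[
(\lambda\,\mu(Q))^{1/b}\le\|\one_{Q\cap\{p>b\}}\|\le\|\one_Q\|
\le\PD(\lambda)\,\|\one_{Q\cap\{p<a\}}\|\le\PD(\lambda)\,\mu(Q)^{1/a}.
\]
This is impossible as $\mu(Q)\to0$. So $g_ah_b=0$ almost everywhere. Since
$\mathbb{E}\one_S>0$ almost everywhere on any measurable set~$S$, we get
$\{p<a\}\subseteq\{g_a>0\}\subseteq\{p\le b\}$ up to null sets. Therefore each set
$\{p<b\}$ agrees up to a null set with the Borel set $\bigcup_{a<b}\{g_a>0\}$.
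\end{proof}
\begin{proof}[Proof of Theorems~\ref{th:A} and~\ref{th:B}]
The implication (iii)$\implies$(ii) in Theorem~\ref{th:A} is trivial. In
Theorem~\ref{th:B}, (i) implies~(ii) and~(iii), since $T_\mathcal{Q}f\le C_0Mf$. Each of
the last two conditions gives the weak type inequality for every~$M^{\D^i}$. For~(ii),
use~\eqref{eq:transfer}. For~(iii), write $\{M^{\D^i}f>t\}$ as an increasing union of
finite disjoint unions of cubes with $\av{|f|}_Q>t$.

In particular, each of the conditions in the two theorems makes $\Phi$ finite. By
Lemma~\ref{le:Borel}, we may assume that $p(\cdot)$ is Borel. Let $\mu_0$ be the
completion of the restriction of~$\mu$ to the Borel sets. It is doubling and
Borel-semiregular, and each of the conditions passes from $\mu$ to~$\mu_0$.

Assume any one of the conditions, with $p_->1$ in the case of Theorem~\ref{th:B}.
By~\eqref{eq:transfer} and Lemma~\ref{le:power}, all the halo functions for~$\mu_0$ are
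$O(\lambda^{-\gamma})$ with some $\gamma\in(0,1)$. Fix $r\in(1,1/\gamma)$. By
Theorem~\ref{th:dyadic} and~\eqref{eq:transfer},
\begin{equation}\label{eq:Mr}
M\text{ and }M_r\text{ are bounded on }\Lp(\Omega,\mu_0).
\end{equation}
By Lemma~\ref{le:lower}, $p\ge r$ almost everywhere off the atoms. In particular, $p_->1$
if there are no atoms.

It remains to return to~$\mu$. For a $\mu$-measurable $f\ge0$, we have
$Mf=M(\mathbb{E}f)$. Since $p(\cdot)$ is Borel, the conditional Jensen inequality gives
$\|\mathbb{E}f\|\le\|f\|$. Thus $M$ is bounded on $\Lp(\Omega,\mu)$.

Next, let $0<\mu(E)<\infty$ and $g:=\mathbb{E}\one_E$. Then $0\le g\le1$, and
$g\in\{0,1\}$ at the atoms. Hence $(tg^{1/r})^p\le t^pg$ almost everywhere for each $t>0$,
which gives $\|g^{1/r}\|\le\|\one_E\|$. Since $(M\one_E)^{1/r}=M_r(g^{1/r})$,
\eqref{eq:Mr} yields
\[
\|\one_{\{M\one_E>\lambda\}}\|\le\lambda^{-1/r}\|M_r(g^{1/r})\|
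\le C\lambda^{-1/r}\|\one_E\|.
\]
This is condition~(iii) of Theorem~\ref{th:A}, and all the assertions follow.
\end{proof}
Replacing $p(\cdot)$ by $rp(\cdot)$ replaces $\Phi$ by~$\Phi^{1/r}$, and the weak type
gives $\Phi(\lambda)\le C/\lambda$. Theorem~\ref{th:A} therefore has the following
consequence of Marcinkiewicz type.
\begin{corollary}[Interpolation]
Let $1\le p(\cdot)\le\infty$. If $M$ satisfies the weak type inequality of
Theorem~\ref{th:B}\textnormal{(ii)}, then $M$ is bounded on $L^{rp(\cdot)}$ for every
$r>1$.
\end{corollary}

\section{The Sharp Muckenhoupt--Nekvinda Criterion}\label{sec:explicit}
Sufficiency in Theorem~\ref{th:C} rests on a Jensen-type inequality. For earlier
inequalities of this kind, see~\cite[Lemma~2.4]{K07}, \cite[Section~4.2]{DHHR},
and~\cite{S1,S2,GOR}.
\begin{proposition}[Jensen-type inequality]\label{prop:Jensen}
Let $p_->1$, let condition~\textnormal{(i)} of Theorem~\ref{th:C} hold, and let $N$ be a
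measurable majorant of $N^\D_{c,\gamma}$, where $c\in(0,1]$ and $\gamma\in(1/p_-,1)$.
There is $C>0$ such that, for all $Q\in\D$ and all $f\ge0$ with $\|f\|\le1$,
\[
\int_Q\big(\av{f}_Q/C\big)^p\,d\mu\le\int_Q(f^p+N)\,d\mu.
\]
\end{proposition}
\begin{proof}
One of the functions $f\one_{\{f>1\}}$ and $f\one_{\{f\le1\}}$ carries at least half of
the average, so we treat them separately. Let $t:=\av{f}_Q>0$.

\paragraph*{Case 1: $f>1$ wherever $f\ne0$.} Here $t\le h:=\av{f^p}_Q\le1/\mu(Q)$. If
$t\le1$, then $\av{t^p}_Q\le t\le h$, as required. Let $t>1$. Then $\mu(Q)<1$, and
\[
2\,\|\one_Q\|_{p(\cdot)}\|\one_Q\|_{p'(\cdot)}\le A\,\mu(Q)
\]
with $A\ge1$ independent of~$Q$. For $\mu(Q)\le1/C_0$, this follows from
condition~(i) and Theorem~\ref{th:HK}(d). For the other cubes, both norms are at most~$1$.

Choose $s\ge1$ with $h^s\mu(Q)=1$, and let $g:=fh^{(s-1)/p}\one_Q$, so that
$\varrho(g)=1$. On $S:=Q\cap\{h^{1/p}<t/4\}$, we have $f\le(1+f^p/h)\,t/4$. Hence
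$\int_Sf\,d\mu\le t\mu(Q)/2$, and
\[
\av{g}_Q\ge(t/4)^{s-1}\,t/2\ge(t/4)^s.
\]
H\"older's inequality gives $\av{g}_Q\|\one_Q\|\le A$. Thus
$\av{(t/(4A))^{sp}}_Q\le1/\mu(Q)=h^s$, and Jensen's inequality yields
$\av{(t/(4A))^p}_Q\le h$.

\paragraph*{Case 2: $f\le1$.} Let $a:=(1-\gamma)t/2$. There is $y\in(0,1)$ such that the
density $2d$ of $E:=Q\cap\{f>y\}$ in~$Q$ satisfies $y(2d)^\gamma>a$, since otherwise
\[
t\le\int_0^\infty\min\{1,(a/y)^{1/\gamma}\}\,dy=\frac a{1-\gamma}=\frac t2.
\]
Let $q_0\in[p_-,\infty]$ be a median of $p(\cdot)$ on~$E$, and put
$v:=c\,d^\gamma y\ge ca/2$. Take a finite $q\in[1/\gamma,q_0]$, so that
$\lambda_Q(q)\ge d$.

If $x\in Q$ and $p(x)\ge q$, then $v^{p(x)}\le v^q\le d\,y^q$. If $p(x)<q$ and
$v^{p(x)}>N(x)$, then~\eqref{eq:N-alt} gives
$v^{q-p(x)}>c^q\psi(\nu_Q(x))\,d^{\gamma q-1}$, that is,
\[
v^{p(x)}<\frac{d\,y^q}{\psi(\nu_Q(x))}.
\]
For every $u\in[0,1]$, the set $\{x\in Q:\nu_Q(x)\le u\}$ has measure at most $u\,\mu(Q)$.
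Since $1/\psi$ decreases, \eqref{eq:psi} implies $\av{1/\psi(\nu_Q)}_Q\le\frac12$.
Therefore
\[
\int_Qv^p\,d\mu\le\int_QN\,d\mu+\frac32\,d\,y^q\mu(Q).
\]
Let $q\to q_0$. Since $p\le q_0$ on at least half of~$E$, we have
$d\,y^{q_0}\mu(Q)\le\int_Qf^p\,d\mu$. Hence
$\int_Q(v/2)^p\,d\mu\le\int_Q(f^p+N)\,d\mu$, and $v/2\ge c(1-\gamma)t/8$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{th:C}]
Assume~(i) and~(ii). By~\eqref{eq:transfer-N}, Proposition~\ref{prop:Jensen} applies to
each grid with an integrable~$N$. Summing over disjoint cubes gives
$\varrho(T_\mathcal{Q}f/C)\le1+\int_\Omega N\,d\mu$ for $\|f\|\le1$, so $M$ is bounded by
Theorem~\ref{th:B}.

Conversely, let $M$ be bounded. The Muckenhoupt condition then holds on all
balls~\cite[Lemma~3.3]{S1}, which gives~(i). To prove~(ii), we may assume $p_-<\infty$
and, by Lemma~\ref{le:Borel}, replace $\mu$ by~$\mu_0$. By~\eqref{eq:Mr}, $M_r$ is bounded
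for some $r\in(1,p_-)$. Put $\gamma:=1/r$. In view of~\eqref{eq:transfer-N}, it suffices
to treat one grid~$\D$. Let $K_1$ be three times the norm of $M_r^\D$ on~$\Lp$, so that
$K_1\ge3$.

\paragraph*{Step 1: Heavy cubes.} For $Q\in\D$, $k\in\mathbb{N}$, and a finite $q\ge p_-$
with $\lambda:=\lambda_Q(q)>0$, write
\begin{equation}\label{def:h}
t:=2^{-k},\qquad h:=\lambda\,(K_1\lambda^{-\gamma}t)^q
=\lambda^{1-\gamma q}K_1^q\,t^q\ge t^q.
\end{equation}
Call the pair $(Q,k)$ \emph{heavy} if $\av{t^p}_Q>h$ for some such~$q$. In that case
$K_1\lambda^{-\gamma}t\le1$, for otherwise
$h\ge\lambda(K_1\lambda^{-\gamma}t)^{p_-}\ge t^{p_-}\ge\av{t^p}_Q$. We claim that
\[
U:=\sup\{2^{-k}\one_Q:(Q,k)\text{ is heavy}\}
\quad\text{satisfies}\quad\varrho(U)\le1.
\]
If not, then $\varrho(V)>1$, where $V$ is the maximum over finitely many heavy pairs. We
may assume that the cubes with the same~$k$ are disjoint. As $V\le\frac12$, there is $s>1$
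with $\varrho(V^s)=1$. For each of these pairs, fix a corresponding~$q$, and let $f$ be
the maximum of the functions $K_1\lambda^{-\gamma}t^s\,\one_{Q\cap\{p\ge q\}}$. Each of
them is bounded by~$1$, so its modular is at most
\[
\lambda^{1-\gamma q}K_1^q\,t^{sq}\mu(Q)\le h^s\mu(Q)\le\int_Qt^{sp}\,d\mu.
\]
Summing a geometric series at each point gives $\varrho(f)\le2\varrho(V^s)=2$, and hence
$\|f\|\le2$. But $M_r^\D f\ge K_1V^s$ and $\|V^s\|\ge1$, so $K_1\le\frac23K_1$. This
contradiction proves the claim.

\paragraph*{Step 2: The remaining points.} With $K$ and $\Gamma_0$ as in~\eqref{def:K},
put $L:=16\Gamma_0^8$ and $c:=1/(K_1L)$. Let
\[
n(x):=\sup_{Q\ni x}\ \sup_{p(x)<q<\infty}
\big[c^q\,\psi(\nu_Q(x))\,\lambda_Q(q)^{\gamma q-1}\big]^{\frac1{q-p(x)}}\le\frac12,
\]
with $n(x):=0$ if $p(x)=\infty$. This function is measurable, because $\lambda_Q$ is
left-continuous and rational $q$ suffice. Let $X_k:=\{U<2^{-k}<n\}$. By~\eqref{eq:N-alt},
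\begin{equation}\label{eq:majorant}
N^\D_{c/2,\gamma}\le(n/2)^p\le U^p+\sum_{k=1}^\infty2^{-kp}\,\one_{X_k}.
\end{equation}

Fix $k$, and put $t:=2^{-k}$, $\theta:=1-1/(4\sqrt k)$, and $\tau:=t^\theta$. Let
$x\in X_k$. Since $n(x)>t$, there are $Q\ni x$ and $q>p(x)$ such that, with
$\nu:=\nu_Q(x)>0$ and $h$ as in~\eqref{def:h},
\begin{equation}\label{eq:witness}
\psi(\nu)\,t^{p(x)}>L^qh.
\end{equation}
Since $U(x)<t$, the pair $(Q,k)$ is not heavy, so $h\ge\av{t^p}_Q\ge\nu\,t^{p(x)}$. Thus
$L^{q/2}<\log(e^2/\nu)$. On the other hand, \eqref{eq:psi} and~\eqref{eq:witness} give
$6\sqrt\nu>L^qt^q$, so $\nu>t^{2q}$ and $\log(e^2/\nu)\le4kq\le4^qk$. Together, these
bounds show that $\Gamma_0^{4q}<k$. Hence $q+1\le k$, and the parameters of
Lemma~\ref{le:tail} for $P=q$ satisfy
\[
\Gamma\le\Gamma_0^q\le k^{1/4},\qquad L^q\ge16\,\Gamma^8,\qquad
\theta(1+\kappa)\ge(1-\kappa/4)(1+\kappa)\ge1+\kappa/2.
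\]

Let $a$ be the least multiple of $1/k$ greater than~$p(x)$. Then $1<a\le k$ and
$t^{p(x)}\le2t^a$. By~\eqref{eq:witness} and~\eqref{eq:psi},
\[
\frac h{t^a}\le\frac{2\psi(\nu)}{L^q}\le\frac{144\,\Gamma^4}{L^q}\,\nu^{1-\kappa/3}
\le\frac14\,\nu^{1-\kappa/3}.
\]
As $(1-\kappa/3)(1+\kappa/2)\ge1$, it follows that $(h/t^a)^{\theta(1+\kappa)}\le\nu/4$.

Apply Lemma~\ref{le:tail} with $z=h^\theta$ and $y=\tau^a\ge z$. This is allowed because
$z\ge\tau^q$ and, by Jensen's inequality, $z\ge\av{\tau^p}_Q$. Since
$F(z)\le z\,\mu(Q)$ and $F(y)\ge y\,\mu(Q\cap\{p<a\})$, we obtain
\[
\mu(Q\cap\{p<a\})\le2\,(z/y)^{1+\kappa}\mu(Q)+\Gamma\tau^{-a}\sigma_\tau(Q)
\le\frac\nu2\,\mu(Q)+\Gamma\tau^{-a}\sigma_\tau(Q).
\]
Because $\nu\,\mu(Q)\le\mu(Q\cap\{p<a\})$, this gives
\begin{equation}\label{eq:small}
\mu(Q\cap\{p<a\})\le2k^{1/4}\,\tau^{-a}\,\sigma_\tau(Q).
\end{equation}

For fixed $k$ and~$a$, the union of the sets $Q\cap\{p<a\}$ over all cubes
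satisfying~\eqref{eq:small} has measure at most $2k^{1/4}\tau^{-a}$, since every finite
union of cubes reduces to a disjoint one. There are at most $k^2$ values of~$a$, and
$(t/\tau)^a\le t^{1-\theta}=2^{-\sqrt k/4}$. Consequently,
\[
\int_{X_k}2^{-kp}\,d\mu\le4k^3\,2^{-\sqrt k/4}.
\]
These numbers are summable, so the right-hand side of~\eqref{eq:majorant} is integrable.
\end{proof}

\section{Unbounded Exponents Beyond the Nekvinda Condition}\label{sec:example}
We conclude by checking Theorem~\ref{th:C} for exponents that grow too slowly to
satisfy~\eqref{cond:Nek}.
\begin{example}
Let $P:[1,\infty)\to(1,\infty)$ be strictly increasing and unbounded, and suppose that
$P(s)/s^\alpha$ is nonincreasing for some $\alpha\in(0,1)$. On $\mathbb{R}^n$, put
\[
p(x):=P(\ell(x)),\qquad\ell(x):=\log(e+|x|).
\]
Then $p_+=\infty$ and~\eqref{cond:Nek} fails, but $M$ is bounded on $\Lp(\mathbb{R}^n)$.
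This includes $p(x)=2\log^\alpha(e+|x|)$ and $p(x)=2+\log\log(e+|x|)$, the latter with
$\alpha=\frac12$.
\end{example}
\begin{proof}
Condition~\eqref{cond:Nek} fails for finite $p_\infty$ because $p(x)\to\infty$. It fails
for $p_\infty=\infty$ because $p\le P(1)\,\ell^\alpha$.

The function $\log P(s)$ is $\alpha$-Lipschitz in $\log s$, so $1/p$ is Lipschitz. For a
ball with Lebesgue measure $|B|\le1$, the Muckenhoupt quotient is at most
$|B|^{-\operatorname{osc}_B(1/p)}$, which is bounded. This is condition~(i).

For~(ii), fix $\gamma\in(1/p_-,1)$ and $\beta\in(\alpha,1)$. Let $B\ni x$ and $q>p(x)$
satisfy $\lambda_B(q)>0$. Choose $y\in B$ with $p(y)\ge q$, and put
$\Delta:=\ell(y)-\ell(x)>0$. Then
$q/p(x)\le(1+\Delta/\ell(x))^\alpha\le1+\alpha\Delta/\ell(x)$, so
\[
\frac{p(x)}{q-p(x)}\ge\frac{\ell(x)}{\alpha\Delta}.
\]
The set $\{p\le p(x)\}$ is a ball of radius $|x|\le e^{\ell(x)}$, while $B$ has diameter
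at least $e^{\ell(x)}(e^\Delta-1)$. Hence $\nu_B(x)\le3^ne^{-n\Delta}$. Since
$\psi(\nu)\le C_\beta\,\nu^\beta$, a sufficiently small~$c$ ensures
$c^q\psi(\nu_B(x))\le e^{-n\beta\Delta}$. By~\eqref{eq:N-alt},
\[
N_{c,\gamma}(x)\le e^{-n\beta\ell(x)/\alpha}=(e+|x|)^{-n\beta/\alpha},
\]
which is integrable.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADK} D.~Adamadze, L.~Diening, and T.~Kopaliani.
Maximal operator on variable exponent spaces. arXiv:2502.10313.

\bibitem{AACS} E.~Agora, J.~Antezana, M.~J. Carro, and J.~Soria.
Lorentz--Shimogaki and Boyd theorems for weighted Lorentz spaces. arXiv:2402.05304.

\bibitem{BS} C.~Bennett and R.~Sharpley.
\emph{Interpolation of Operators}. Academic Press, 1988.

\bibitem{CF} R.~R. Coifman and C.~Fefferman.
Weighted norm inequalities for maximal functions and singular integrals.
\emph{Studia Math.}, 51:241--250, 1974.

\bibitem{D05} L.~Diening.
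Maximal function on Musielak--Orlicz spaces and generalized Lebesgue spaces.
\emph{Bull. Sci. Math.}, 129:657--700, 2005.

\bibitem{DHHR} L.~Diening, P.~Harjulehto, P.~H\"ast\"o, and M.~R\r{u}\v{z}i\v{c}ka.
\emph{Lebesgue and Sobolev Spaces with Variable Exponents}.
Lecture Notes in Math. 2017, Springer, 2011.

\bibitem{GOR} F.~Gon\c{c}alves, T.~Oikari, and T.~Roberts.
An $A_1$ characterization of the boundedness of the maximal function on weighted variable
Lebesgue spaces. arXiv:2611.33058.

\bibitem{HS} P.~Hagelstein and A.~Stokolos.
Tauberian conditions for geometric maximal operators.
\emph{Trans. Amer. Math. Soc.}, 361:3031--3040, 2009.

\bibitem{HK} T.~Hyt\"onen and A.~Kairema.
Systems of dyadic cubes in a doubling metric space.
\emph{Colloq. Math.}, 126:1--33, 2012.

\bibitem{K07} T.~Kopaliani.
Infimal convolution and Muckenhoupt $A_{p(\cdot)}$ condition in variable $L^p$ spaces.
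\emph{Arch. Math. (Basel)}, 89:185--192, 2007.

\bibitem{L0} A.~K. Lerner.
On a dual property of the maximal operator on weighted variable $L^p$ spaces.
arXiv:1509.07664.

\bibitem{L1} A.~K. Lerner.
A boundedness criterion for the maximal operator on variable Lebesgue spaces.
arXiv:2302.02475.

\bibitem{L2} A.~K. Lerner.
The maximal operator on variable Lebesgue spaces: an
$\mathcal{A}_\infty$-characterization. arXiv:2603.09388.

\bibitem{L3} A.~K. Lerner.
An integral test for the maximal operator on variable Lebesgue spaces. arXiv:2611.39868.

\bibitem{LP} A.~K. Lerner and C.~P\'erez.
A new characterization of the Muckenhoupt $A_p$ weights through an extension of the
Lorentz--Shimogaki theorem. \emph{Indiana Univ. Math. J.}, 56:2697--2722, 2007.

\bibitem{MS} R.~A. Mac\'ias and C.~Segovia.
Lipschitz functions on spaces of homogeneous type. \emph{Adv. Math.}, 33:257--270, 1979.

\bibitem{N04} A.~Nekvinda.
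Hardy--Littlewood maximal operator on $L^{p(x)}(\mathbb{R}^n)$.
\emph{Math. Inequal. Appl.}, 7:255--265, 2004.

\bibitem{S1} A.~Shalukhina.
The endpoints $p_-=1$ and $p_+=\infty$ for the maximal operator on $L^{p(\cdot)}$ over
spaces of homogeneous type. arXiv:2610.33792.

\bibitem{S2} A.~Shalukhina.
A short route to Diening's averaging criterion in spaces of homogeneous type.
arXiv:2611.15808.

\bibitem{St} E.~M. Stein.
Note on the class $L\log L$. \emph{Studia Math.}, 32:305--310, 1969.
\end{thebibliography}

\end{document}
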